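\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\distr}{\mathcal D}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mx}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\argmax}{argmax}
\allowdisplaybreaks

\title{Random Hedonic Games Admit Nash-Stable Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When people are divided into teams, a basic requirement is that nobody would rather be in another team or alone. This requirement, called Nash stability, can fail in additively separable hedonic games with two agents, and deciding whether it can be met is NP-complete. Bullinger and Kraiczy (EC 2024) asked whether stable coalition structures exist in typical games. For utilities drawn independently from $U(-1,1)$, they obtained two weaker forms of stability and stated that Nash-stable partitions exist with vanishing probability.

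We prove the opposite. With probability tending to one, such a game with $n$ agents has at least $n^{1/6}$ Nash-stable partitions. The same holds for every symmetric distribution with bounded support and a density of bounded variation. Our partitions have about $\log_2 n$ coalitions of geometrically decreasing sizes. The earlier nonexistence proof overlooks them because it relies on an inequality that fails for unequal sizes.
\end{abstract}

\section{Introduction}

Imagine a large cohort of students who sort themselves into study groups. Each student likes some peers and dislikes others, these feelings need not be mutual, and anyone may change groups or work alone without asking for permission. The groups will last only if no student has a reason to move.

Such situations are modeled by \emph{hedonic games} \citep{DG80}, and the requirement that nobody wants to move is \emph{Nash stability} \citep{BJ02}. We consider \emph{additively separable} games, in which an agent values a coalition by the sum of her values for its other members. Nash stability is the strongest of the standard notions based on deviations by single agents. It already fails if one of two agents seeks the company of the other, who avoids her, and the existence problem is NP-complete \citep{SD10}.

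To find out whether such obstructions are typical, \citet{BK24} introduced random hedonic games, in which all values are independent samples from one distribution. Their central case is the unbiased distribution $U(-1,1)$. They gave an algorithm that finds a stable partition with high probability, provided that a deviation needs the consent of the joined or of the abandoned coalition. We return to their question for deviations that need no consent.
\begin{center}
\textit{Does a typical hedonic game have a partition in which nobody wants to move?}
\end{center}
The second main theorem of \citet{BK24} gives a negative answer. We show that the answer is positive.

\paragraph{Our Contribution}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\distr$ be symmetric about $0$, with bounded support and a density of bounded variation; for example, $\distr=U(-1,1)$. With probability tending to $1$, a random hedonic game with $n$ agents and utilities drawn independently from $\distr$ has at least $n^{1/6}$ Nash-stable partitions, each with $(1+o(1))\log_2 n$ coalitions.
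\end{theorem}

Nash stability implies individual stability and contractual Nash stability. Hence, Theorem~\ref{thm:main} strengthens the existence guarantee of \citet{BK24}, although it does not provide an efficient algorithm. Together with their result for a positive mean, it shows that Nash-stable partitions typically exist for every distribution $U(a,b)$ with $a+b\ge0$.

Theorem~\ref{thm:main} contradicts Theorem~7.7 in the arXiv version of their paper, so we point out the error. Their Lemma~7.1 asserts that $\prod_{a\le k}q_a^{s_a}\le k^{-n}$ whenever $\sum_a q_a=1$ and $\sum_a s_a=n$. This fails for $s=(3,1)$ and $q=(3/4,1/4)$, because $27/256>1/16$. The stationary point $s_a=n/k$ found in its proof is a minimum rather than a maximum. Their algorithmic results do not use this lemma.

Unequal sizes are exactly what makes our partitions stable. An agent dislikes a given coalition with probability $1/2$, so about $n2^{-a}$ agents dislike each of the $a$ largest coalitions and have to be accommodated in smaller ones. Apart from a few coalitions at both ends, the $a$th largest coalition in our partitions has size $n2^{-a}$, up to a logarithmic factor.

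\section{Related Work}

Nash-stable partitions always exist if every two agents have the same value for each other \citep{BJ02}, although computing one is PLS-complete \citep{GS19}. The underlying potential argument does not apply to random games, where the two values are independent. Without this assumption, existence is NP-complete even for very restricted utilities \citep{BBT24}. Pure equilibria have also been studied in random games with independent payoffs at all strategy profiles \citep{Dre70} and in random graphical games \citep{DDM11}. In contrast to these models, the additive structure of our games correlates an agent's utilities across all partitions.

Technically, the closest work concerns bisections of random graphs in which every vertex prefers its own side. \citet{FKNSS21} and \citet{DGZ23} allow a small fraction of exceptional vertices, and \citet{MSS23} remove the exceptions for $G(n,1/2)$. In these undirected settings, there are exponentially many solutions in expectation. For random directed graphs, \citet{ACKK24} use the second moment method to obtain majority bisections with $o(n)$ exceptions. We need exact solutions in a directed setting with an unbounded number of unequal parts, and our lower bound on their expected number is only polynomial.

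Our last step follows the idea of small subgraph conditioning \citep{RW94,Jan95}, which \citet{ALS21} adapted to dense weighted instances. We only have to account for cycles of length two.

\section{Preliminaries}

In this section, we introduce the model and our asymptotic conventions. We write $[k]=\{1,\dots,k\}$.

\subsection{Hedonic Games and Nash Stability}

An \emph{additively separable hedonic game} consists of a set $N=[n]$ of agents and a value $u_i(j)$ for all distinct $i,j\in N$. Let $u_i(C)=\sum_{j\in C\setminus\{i\}}u_i(j)$. A partition of $N$ into \emph{coalitions} is \emph{Nash-stable} if every agent $i$ with coalition $C$ satisfies $u_i(C)\ge0$ and $u_i(C)\ge u_i(C')$ for every other coalition $C'$ of the partition. A \emph{labeled partition} is a partition $\sigma=(C_1,\dots,C_k)$ with an order on its coalitions.

\subsection{Random Hedonic Games}

From now on, the $u_i(j)$ are independent samples from a distribution $\distr$ as in Theorem~\ref{thm:main}, scaled to have variance $1$. We assume that $n$ is large and set
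\[
K=\lceil(\log\log n)^4\rceil,\qquad k=\lceil\log_2 n\rceil+K,\qquad \delta=e^{-\sqrt K}.
\]
Implicit constants depend only on $\distr$, and $\tO(x)$ means $O(x\log^{O(1)}n)$. A quantity is \emph{negligible} if it is $O(\log^{-L}n)$ for every constant $L$. The letter $\eps$ denotes a negligible quantity whose value and sign may change between occurrences. Thus, $\delta$ is negligible, and $e^{-\Omega(K)}$ is smaller than every fixed power of $\delta$. All estimates are uniform, so a sum of $k^{O(1)}$ negligible terms is negligible.

By the inequality of \citet{Hoe63}, a sum of $m$ samples exceeds $\sqrt m\log n$ in absolute value with probability $n^{-\omega(1)}$, and the same holds for Gaussians. Whenever we compute up to errors of size $n^{-O(1)}$, we discard these events without comment.

Let $\phi$ denote the standard Gaussian density in any dimension, and $\Phi$ the distribution function in dimension one. We use a local limit theorem with relative error, which is proved in the appendix.

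\begin{lemma}\label{lem:llt}
For every $L\ge1$, there is $L'$ with the following property. Let $r\le\log^Ln$, $m\le2n$, and $\eta\le\log^{-L'}n$. Let $v_1,\dots,v_m\in\mathbb R^r$ satisfy $|v_j|^2\le\eta$ and $\|\sum_jv_jv_j^\top-I\|\le\eta$. If $X_1,\dots,X_m$ are independent samples from $\distr$, then the density $g$ of $\sum_jX_jv_j$ satisfies
\[
\partial^\alpha g(z)=\partial^\alpha\phi(z)+\tO(\eta)\phi(z)\qquad\text{for }|z|\le\log^Ln,\ |\alpha|\le4 .
\]
Moreover, for every $m\ge1$, the density $f_m$ of a sum of $m$ samples is $O(m^{-1/2})$.
\end{lemma}

Let $\phi_m$ be the centered Gaussian density with variance $m$. We have $f_m(t)=\Ex f_{m-1}(t-X)$ for $X\sim\distr$. Hence, for $m\ge\log^{L'}n$ and $|t|\le\sqrt m\log n$, the lemma and a Taylor expansion give
\begin{equation}\label{eq:oned}
f_m(t)=(1+\tO(1/m))\phi_m(t),\qquad f_m(t)-f_{m-1}(t)=\partial_m\phi_m(t)+\tO(m^{-2})\phi_m(t).
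\end{equation}

\section{Design of the Coalition Sizes}\label{sec:design}

We first give an overview of the proof. Then, we choose the coalition sizes and establish the property that makes them useful.

\subsection{Outline of the Analysis}

For a size vector $s\in\mathbb N^k$, let $S_1,\dots,S_k$ be independent sums of $s_1,\dots,s_k$ samples, and let $S_0=0$. The \emph{winner} $W\in\{0,\dots,k\}$ is the index of the largest of these values. Define
\[
q_a(s)=\Prob(W=a),\qquad p_a(s)=q_a(s-e_a).
\]
By symmetry, $q_0=2^{-k}$. A member of coalition $a$ does not count herself, so she has no profitable deviation with probability $p_a(s)$. The agents' utilities are independent. Therefore, the expected number of Nash-stable labeled partitions with sizes $s$ is
\[
\Mult(s;p(s)),\qquad\text{where}\quad \Mult(s;p)=\binom n{s_1,\dots,s_k}\prod_ap_a^{s_a}.
\]
This is roughly the probability that $n$ independent choices reproduce the sizes $s$.

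We therefore look for a fixed point of $s\mapsto nq(s)$. If the Jacobian there is $J$, then the nearby size vectors contribute about $e^{-\tr J}/|\det(I-J)|$ in total. We find a fixed point at which $I-J$ has so many small eigenvalues that this quantity grows exponentially in $k$ (Sections~\ref{sec:design} and~\ref{sec:first}). Next, we show that two stable partitions are typically either equal or almost unrelated, and we bound the second moment (Section~\ref{sec:second}). The remaining variance is explained by the correlation between $u_i(j)$ and $u_j(i)$ in the sampled game, which we correct for in Section~\ref{sec:final}.

The labels $a\le K$ are \emph{top} labels, the last $2K$ labels are \emph{bottom} labels, and all others are \emph{middle} labels. A \emph{tail} label is a middle or bottom label. The top coalitions have equal target sizes and contain almost all agents, which makes the second moment tractable. The middle coalitions make the first moment large. The bottom coalitions end the geometric sequence before the sizes become small. Let
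\[
n_0=n2^{-k}\le2^{-K},\qquad n_1=n2^{-K},\qquad n_2=2^{2K}n_0\ge2^{K-1}.
\]

\subsection{A Self-Reproducing Size Vector}

In this section, we replace $S_a$ by $\sqrt{s_a}Z_a$ with independent standard Gaussians $Z_a$, and we allow real sizes. Let $M=\max(0,\sqrt{s_1}Z_1,\dots,\sqrt{s_k}Z_k)$, and let $\gamma_a(s)$ be the probability that $a$ wins. Put $x_a=\log s_a$ and $h=\phi/\Phi$. For $y\in\mathbb R$, define
\[
z_a=e^{(y-x_a)/2},\qquad \kappa_a=\tfrac12z_ah(z_a),\qquad \ell=\sum_a\kappa_a,\qquad G(y)=n\Prob(M^2\le e^y)=n\prod_a\Phi(z_a).
\]
Then $G'=\ell G$ and $\partial G/\partial x_a=-\kappa_aG$. Moreover,
\[
n\gamma_a=\int\kappa_aG\,dy=\int_0^\infty h(z)G(x_a+2\log z)\,dz .
\]
In particular, a larger coalition wins with larger probability.

We use that $\Phi(z)\le e^z/2$ for $z\ge0$ and that $\kappa_a\le\min(z_a,0.15)$. For the last bound, note that $0.3\Phi(z)-z\phi(z)$ is minimized over $z\ge0$ at $z^2=0.7$, where it exceeds $0.004$.

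Differentiation gives $\partial(n\gamma_a)/\partial x_c=\sqrt{s_as_c}\,J_{ac}$, where
\[
J=\operatorname{diag}(\Lambda)-B,\qquad \Lambda_a=\frac1{s_a}\int\kappa_a\ell G\,dy,\qquad B_{ac}=\frac1{\sqrt{s_as_c}}\int\kappa_a\kappa_cG\,dy .
\]
Let $H=I-J$. This matrix is symmetric and fixes the vector $\sqrt s=(\sqrt{s_a})_a$. We write $H_{\rm mid}$ for its principal submatrix on the middle labels.

\begin{lemma}\label{lem:profile}
There is a nonincreasing vector $s^*$ with $n\gamma(s^*)=s^*$ and the following properties.
\begin{enumerate}
\item[(a)] The top sizes are equal and are $(1-O(2^{-K}))n/K$. The middle sizes lie in $[n_2/2,2n_1]$. The bottom sizes are equal and are $(1+o(1))n_2/(2K)$.
\item[(b)] $H_{\rm mid}$ is positive semidefinite, and $\Lambda_a=O(K)$ for all top and bottom labels.
\item[(c)] $s^*_a\ge n2^{-a}/k$ for all labels, and $s^*_a=O(n2^{-a})$ for middle labels.
\end{enumerate}
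\end{lemma}

\begin{proof}
Consider the potential
\[
V(x)=\sum_ae^{x_a}+\int\big(G(y)-n_0\one_{y<0}-n\one_{y\ge0}\big)\,dy .
\]
Its gradient is $s-n\gamma(s)$, and its Hessian is $(\sqrt{s_as_c}H_{ac})_{a,c}$. Minimize $V$ over all vectors whose top sizes are equal and lie in $[n/(2K),2n/K]$, whose middle sizes lie in $[n_2/2,2n_1]$, and whose bottom sizes are equal and lie in $[n_2/(4K),n_2/K]$. We sort the middle sizes of the minimizer in nonincreasing order. If $n\gamma_a$ lies in the interior of the interval for $s_a$, then the sign of the gradient shows that the constraint on $s_a$ is inactive, so $s_a=n\gamma_a$. We verify this for all labels.

If no top label wins, then all top values are at most $\sqrt{2n_1}\log n$. This has probability $(1+o(1))2^{-K}$, which settles the top constraints and the upper constraints in the middle.

Next, let $a$ be the $j$th smallest middle label. With probability $2^jn_2/n$, all labels before $a$ have negative values. Given this, a middle label wins with probability at least $1/2-o(1)$, because the maximum of the bottom values is $o(\sqrt{n_2})$ with high probability. Among the $j$ candidates, $a$ is the most likely winner. Hence, $n\gamma_a\ge2^jn_2/(3j)\ge2n_2/3$. This settles the lower constraints in the middle. It also shows that $\sum_{c\text{ not bottom}}s_c^{-1/2}=O(n_2^{-1/2})$.

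Let $M_{\rm b}$ be the maximum of $0$ and the bottom values, and let $U=M_{\rm b}\sum_{c\text{ not bottom}}s_c^{-1/2}$. Then $U$ is at most $O(K^{-1/2})$ times the maximum of $0$ and $2K$ standard Gaussians. Thus, $\Ex e^U=1+o(1)$ and $\Ex Ue^U=o(1)$. Given $M_{\rm b}>0$ and its value, a bottom label wins with probability between $n_2/n$ and $e^Un_2/n$. Therefore, $n\gamma_a=(1+o(1))n_2/(2K)$ for bottom labels. This proves the fixed point equation and (a).

The second-order condition for a minimum gives $H_{\rm mid}\succeq0$. For a top label, $s_a\Lambda_a\le0.15\int\ell G\le0.15n$. For a bottom label, $s_a\Lambda_a\le0.3Ks_a+n_2\Ex Ue^U$. This proves (b).

If all labels before $a$ have negative values, then $a$ wins with probability at least $1/(2k)$. This gives the lower bound in (c). For the upper bound, let $a$ be a middle label and $r_c=\sqrt{s_a/s_c}$. Given that $a$ wins, $Z_a$ has density proportional to
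\begin{equation}\label{eq:conddens}
\phi(z)e^{\psi(z)}\one_{z>0},\qquad \psi(z)=\sum_{c\ne a}\log\Phi(r_cz).
\end{equation}
Differentiating the Gaussian density of $\sqrt{s_a}Z_a$ with respect to $x_a$ and using $H_{aa}\ge0$ yields
\begin{equation}\label{eq:three}
\Ex[Z_a^2\mid a\text{ wins}]=1+2J_{aa}\le3 .
\end{equation}
Under the law (\ref{eq:conddens}), integration by parts gives $\Ex Z_a\psi'(Z_a)\le2$. This law dominates the half-normal law, so $Z_a\in[1/2,3]$ with probability at least $1/4$. Since $\psi$ is concave and increasing, $\psi'(3)\le16$. On the other hand, $\psi'(3)\ge h(3)\sum_{c<a}r_c$, so $\sum_{c<a}r_c=O(1)$. We conclude that
\[
\gamma_a\le\frac32\int_0^3\phi e^\psi\le e^{\psi(3)}\le\prod_{c<a}\frac{e^{3r_c}}2=O(2^{-a}).\qedhere
\]
\end{proof}

From now on, $J$, $H$, $B$, and $\Lambda$ are evaluated at $s^*$. Note that $\|H\|=O(k)$ and $B_{aa}\le0.15$. All sizes are at least $2^K/(8K)$, so their reciprocals are negligible.

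We also record that few agents have a low utility. If $s_a=(1+o(1))s^*_a$ for all $a$, then
\begin{equation}\label{eq:low}
\Prob(M\le t)=\tO(t^2/n)\qquad\text{for }t\ge1 .
\end{equation}
Indeed, let $j$ be the number of labels with $s^*_a\ge k^2t^2$. Then $\Prob(M\le t)\le\prod_{a\le j}\frac12e^{t/\sqrt{s_a}}=O(2^{-j})$, and $n2^{-j}\le2k^3t^2$ by Lemma~\ref{lem:profile}(c).

\subsection{The Fixed Point Is Almost Degenerate}

The key step is an identity which shows that the $\Lambda_a$ are, on average, almost $1$ or larger.

\begin{lemma}\label{lem:sumrule}
It holds that $\sum_{a\text{ middle}}(1-\Lambda_a)\le k/30$.
\end{lemma}

\begin{proof}
Let $R=e^{-y}G$, $v=\ell-1$, and $w=\sum_az_a^2\kappa_a$. Then $R'=vR$ and $G/s_a=Rz_a^2$. The fixed point equation gives
\[
\int Rw=k,\qquad \int Rvw=\sum_a(\Lambda_a-1).
\]
Since $G(0)=O(n_0)$ is negligible, we may restrict both integrals to $y\ge0$ at a negligible cost.

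From $h'=-zh-h^2$, we obtain $z_a^2\kappa_a=\kappa_a-2\kappa_a'-2\kappa_a^2$. Hence, $w=\ell-2v'-2\vartheta\ell$, where $\vartheta=\sum_a\kappa_a^2/\ell\in[0,0.15]$. It follows that
\[
Rw=R\big((1-2\vartheta)\ell+2v^2\big)-2(Rv)',\qquad Rvw=R\ell\,(v^2-2\vartheta v)+(R-Rv^2)'.
\]
We integrate over $y\ge0$, where the boundary terms are negligible. The first identity gives $0.7\int_0^\infty R\ell\le k+\eps$. Since $v^2-2\vartheta v\ge-0.0225$, the second one gives
\[
\sum_a(1-\Lambda_a)\le\frac{0.0225}{0.7}k+\eps\le0.0322k .
\]
By Lemma~\ref{lem:profile}(b), removing the top and bottom labels changes the sum by $O(K^2)=o(k)$.
\end{proof}

Coalitions of almost equal size can exchange their labels, and we have to pay for this overcounting. A \emph{cluster} is a class of middle labels under the transitive closure of the relation $|\log(s^*_a/s^*_c)|\le\delta$. Let $A=K!\,(2K)!\prod_{\mathcal C}|\mathcal C|!$, where the product ranges over all clusters.

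\begin{lemma}\label{lem:det}
It holds that $e^{-\tr J}\det(H^2+K^{-2}I)^{-1/2}\ge A\,e^{k/8-o(k)}$.
\end{lemma}

\begin{proof}
We first show that every cluster has at most $15$ labels. Otherwise, let $a$ belong to a larger cluster. Dropping increasing factors from (\ref{eq:conddens}) can only decrease the mean. We keep just $\phi$ and $15$ factors with $r_c=1+o(1)$. This shows that $\Ex[Z_a\mid a\text{ wins}]$ is, up to $o(1)$, at least the expected maximum of $16$ standard Gaussians. That number exceeds $1.76>\sqrt3$ \citep{Har61}, which contradicts (\ref{eq:three}).

Next, we choose an orthonormal family $\mathcal E$. For a cluster $\{a\}$, take the unit vector $e_a$. It satisfies $H_{aa}\le1-\Lambda_a+0.15$. For a cluster $\mathcal C$ of size $r\ge2$, take an orthonormal basis of the vectors supported on $\mathcal C$ with coordinate sum $0$. Where $z_a\le\log n$, the functions $\kappa_a/\sqrt{s^*_a}$ for $a\in\mathcal C$ agree up to a factor $1+\tO(\delta)$. So $\langle e,Be\rangle$ is negligible for these basis vectors $e$, and
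\[
0\le\sum_e\langle e,He\rangle=\Big(1-\frac1r\Big)\sum_{a\in\mathcal C}(1-\Lambda_a)+\eps\le\sum_{a\in\mathcal C}(1-\Lambda_a)+\eps .
\]
If $k_1$ is the number of clusters of size one, Lemma~\ref{lem:sumrule} yields $\sum_{e\in\mathcal E}\langle e,He\rangle\le k/30+0.15k_1+\eps$.

By eigenvalue interlacing and Lemma~\ref{lem:profile}(b), restricting $H$ and $J$ to the middle labels changes the logarithm of the left-hand side of the claim by $O(K\log k+K^2)=o(k)$. The function $\omega(t)=t-1-\log t$ is convex and at least $\max(0,\log13-12t)$. Since $H_{\rm mid}\succeq0$, the logarithm is therefore at least
\[
\tr\omega(H_{\rm mid}+I/K)-o(k)\ge\sum_{e\in\mathcal E}\omega\big(\langle e,He\rangle+1/K\big)-o(k)\ge|\mathcal E|\log13-1.8k_1-0.4k-o(k).
\]
After subtracting $\log A$, a cluster of size one contributes $\log13-1.8>0.525$. A cluster of size $r\ge2$ contributes $(r-1)\log13-\log r!$. This is concave in $r$, exceeds $1.87$ for $r=2$, and exceeds $8$ for $r=15$. Thus, it is at least $0.525r$. The claim follows because $0.525-0.4=1/8$ and $\log(K!\,(2K)!)=o(k)$.
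\end{proof}

\section{The Expected Number of Nash-Stable Partitions}\label{sec:first}

We return to the distribution $\distr$. Let $\xi_a=(s_a-s^*_a)/\sqrt{s^*_a}$, and let $\mathcal S$ be the set of integer vectors $s$ with $\sum_as_a=n$ and $|\xi_a|\le\log n$ for all $a$. Let $Y_s$ be the number of Nash-stable labeled partitions with sizes $s$, and let $Y=\sum_{s\in\mathcal S}Y_s$. Two labels admit a common size only if both are top, both are bottom, or both lie in one cluster. Hence, $Y$ counts every partition at most $A$ times.

\begin{lemma}\label{lem:expand}
For $s\in\mathcal S$, it holds that $nq_a=s_a-\sqrt{s^*_a}\,(H\xi)_a+\tO(1)$ and $n(q_a-p_a)=J_{aa}+\eps$.
\end{lemma}

\begin{proof}
On the segment from $s^*$ to $s$, (\ref{eq:low}) gives $\int\kappa_jG=\tO(s_j)$ for every label $j$. The first two derivatives of $\kappa_j$ are $O((1+z_j^4)\kappa_j)$. Thus, $\partial(n\gamma_a)/\partial x_c=\tO(\min(s_a,s_c))$ and $\partial^2(n\gamma_a)/\partial x_c\partial x_d=\tO(\min(s_a,s_c,s_d))$. Taylor's theorem yields
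\[
n\gamma_a(s)=s^*_a+\sqrt{s^*_a}\,(J\xi)_a+\tO(1),\qquad n\,\frac{\partial\gamma_a}{\partial s_a}(s)=J_{aa}+\eps .
\]
Now $q_a=\int_0^\infty f_{s_a}(t)\prod_{c\ne a}\Prob(S_c\le t)\,dt$. By (\ref{eq:oned}), replacing the factor with label $c$ by its Gaussian version causes a relative error $\tO(1/s_c)$. This error matters only for $t\le\sqrt{s_c}\log n$, a range of mass $\tO(s_c/n)$ by (\ref{eq:low}). Therefore, $nq_a=n\gamma_a+\tO(1)$. The integral for $q_a-p_a$ has $f_{s_a}-f_{s_a-1}$ in place of $f_{s_a}$. By (\ref{eq:oned}), it equals $\partial\gamma_a/\partial s_a+\eps\gamma_a/s_a$.
\end{proof}

In particular, $s_a-nq_a=\tO(\sqrt{s_a})$. Since also $nq_0=n_0$ is negligible, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\Mult(s;q)=(1+\eps)\sqrt{2\pi n}\prod_a\frac{e^{-(s_a-nq_a)^2/(2s_a)}}{\sqrt{2\pi s_a}} .
\end{equation}
Lemma~\ref{lem:expand} then shows that
\begin{equation}\label{eq:EYs}
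\Ex Y_s=(1+\eps)e^{-\tr J}\Mult(s;q)\ge e^{-\tO(1)} .
\end{equation}

\begin{theorem}\label{thm:first}
It holds that $\Ex Y\ge A\,e^{k/8-o(k)}$.
\end{theorem}

\begin{proof}
The vectors $\xi$ belonging to integer size vectors with sum $n$ form a translated lattice. It lies at negligible distance from the hyperplane orthogonal to $\sqrt{s^*}$. Its cells have negligible diameter and volume $(1+\eps)\sqrt n\prod_a(s^*_a)^{-1/2}$. By (\ref{eq:stirling}) and (\ref{eq:EYs}),
\[
\Ex Y\ge(1+\eps)\,e^{-\tr J}(2\pi)^{-(k-1)/2}\int_{\xi\perp\sqrt{s^*},\ |\xi|_\infty\le\frac12\log n}e^{-\frac12\langle\xi,(H^2+K^{-2}I)\xi\rangle}\,d\xi .
\]
The Gaussian in this integral has covariance at most $K^2I$, so the restriction on $|\xi|_\infty$ costs a factor $1-o(1)$. As $H\sqrt{s^*}=\sqrt{s^*}$, we obtain $\Ex Y\ge(1-o(1))e^{-\tr J}\det(H^2+K^{-2}I)^{-1/2}$. Now apply Lemma~\ref{lem:det}.
\end{proof}

\section{Pairs of Nash-Stable Partitions}\label{sec:second}

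Fix $s,s'\in\mathcal S$, and write $q=q(s)$ and $q'=q(s')$. Two labeled partitions $\sigma,\sigma'$ with these sizes have a \emph{table} $\rho_{ab}=|C_a\cap C'_b|$. Its \emph{margins}, that is, its row and column sums, are $s$ and $s'$. A pair $x=(a,b)\in[k]^2$ is a \emph{cell}. It is a \emph{top cell} if both labels are top labels.

For any table $\tau$ of nonnegative integers, let $T_x$ be independent sums of $\tau_x$ samples. Let $S$ and $S'$ be the row and column sums of $T$, with winners $W$ and $W'$. For $a,b\in\{0,\dots,k\}$, define
\[
F_{ab}(\tau)=\Prob(W=a,W'=b),\qquad \mu_{ab}(\tau)=nF_{ab}(\tau).
\]
An agent in cell $x$ sees the table $\rho-e_x$. Consequently,
\[
\Ex Y_sY_{s'}=\sum_\rho\Psi(\rho),\qquad \Psi(\rho)=\binom n\rho\prod_xF_x(\rho-e_x)^{\rho_x},
\]
where the sum ranges over all tables with margins $s,s'$.

\subsection{Consistent Tables}

Only tables that almost reproduce themselves matter. Let $\mathfrak d(\rho)=\sum_{x\in[k]^2}\big(\sqrt{\rho_x}-\sqrt{\mu_x(\rho)}\big)^2$.

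\begin{lemma}\label{lem:consistent}
There is a constant $L_0$ such that the tables with $\mathfrak d(\rho)>\log^{L_0}n$ contribute at most $n^{-1}\Ex Y_s\Ex Y_{s'}$ to $\Ex Y_sY_{s'}$.
\end{lemma}

\begin{proof}
Let $\hat\mu_x=\mu_x(\rho)+n^{-9}$. If $\rho_x\ge\log^{L'}n$, then (\ref{eq:oned}), applied to $T_x$, gives $nF_x(\rho-e_x)\le(1+\tO(1/\rho_x))\hat\mu_x$. For the $\tO(1)$ agents in the other cells, we use $nF_x(\rho-e_x)\le n^{10}\hat\mu_x$. From $\binom n\rho\le\prod_x(n/\rho_x)^{\rho_x}$ and $\log t\le2(\sqrt t-1)$, we obtain
\[
\log\Psi(\rho)\le\tO(1)+2\sum_x\big(\sqrt{\rho_x\hat\mu_x}-\rho_x\big)\le\tO(1)-\mathfrak d(\rho).
\]
There are $e^{\tO(1)}$ tables, so the claim follows from (\ref{eq:EYs}).
\end{proof}

We call the remaining tables \emph{consistent}. For a consistent table and any set $E$ of cells, the totals over $E$ satisfy
\begin{equation}\label{eq:cons}
\big|\sqrt{\rho(E)}-\sqrt{\mu(E)}\big|=\tO(1).
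\end{equation}

\subsection{Equal or Almost Unrelated}

A table is \emph{diagonal} if $\sigma$ and $\sigma'$ are the same partition up to labels. It is \emph{$\theta$-regular} if its margins differ from $s,s'$ by at most $2$ and
\begin{equation}\label{eq:regular}
|\rho_{ab}-n/K^2|\le\theta n\ \text{ for top }a,b,\qquad \rho_{ab}\le\theta\min(s_a,s'_b)\ \text{ for tail }a,b .
\end{equation}
Our next goal is to show that consistent tables are diagonal or $\delta^2$-regular. We need two lemmas. The first one is proved in the appendix.

\begin{lemma}\label{lem:contract}
Let $\Gamma$ be a doubly stochastic $K\times K$ matrix with entries at most $1-\delta$. Let $Z,Z'$ be the row and column sums of a matrix of independent centered Gaussians with variances $\Gamma_{ab}$. Define $\hat\Gamma_{ab}=K\Prob(\argmax Z=a,\argmax Z'=b)$. Then
\[
\|\hat\Gamma-\Gamma\|_F\ge\frac\delta{4K}\,\big\|\Gamma-\tfrac1K\one\one^\top\big\|_F .
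\]
\end{lemma}

For the second lemma, we introduce coordinates. Let $\Pi=I-\frac1K\one\one^\top$ act on $\mathbb R^K$. Set
\[
Z_a=S_a/\sqrt{s_a}\ \ (a\in[k]),\qquad Z^\circ=\sqrt{K/n}\;\Pi(S'_1,\dots,S'_K),\qquad Z'_b=S'_b/\sqrt{s'_b}\ \ (b\text{ tail}).
\]
Since $\sum_aS_a=\sum_bS'_b$, the vector $\zeta=(Z,Z^\circ,Z')$ of dimension $2k-1$ determines $S$ and $S'$. Let $\bar Z$ be the average of $Z_1,\dots,Z_K$. For some $\eta=\tO(2^{-K/2})$, all tail sums are at most $\frac12\eta\sqrt{n/K}$ in absolute value, and
\begin{equation}\label{eq:topprime}
\big|\sqrt{K/n}\,S'_b-Z^\circ_b-\bar Z\big|\le\eta\qquad\text{for top }b .
\end{equation}
If $c$ is a tail label or $0$, let $E_c$ be the event that $c$ wins in $S$ among the tail labels and $0$. Then
\begin{equation}\label{eq:sandwich}
E_c\cap\{\max_{a\le K}Z_a\le0\}\subseteq\{W=c\}\subseteq E_c\cap\{\max_{a\le K}Z_a\le\eta\}.
\end{equation}
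In particular, $q_c=(1+\tO(\delta))2^{-K}\Prob(E_c)$.

\begin{lemma}\label{lem:tail}
Suppose that the top cells satisfy (\ref{eq:regular}) with $\theta=\delta$. If $c$ is a tail label or $0$, then $\Prob(W=c,\ W'\text{ is not top})\le e^{-\Omega(K)}q_c$.
\end{lemma}

\begin{proof}
The covariance matrix of $(Z,Z^\circ)$ is $I+\tO(\delta)$. By Lemma~\ref{lem:llt}, we may treat this vector as standard Gaussian at the cost of a factor $1+\tO(\delta)$. Condition on the right-hand event in (\ref{eq:sandwich}). The top coordinates $Z_a$ are then independent with mean $-\sqrt{2/\pi}+o(1)$, so $\bar Z\ge-1$ with probability $1-e^{-\Omega(K)}$. In this case, by (\ref{eq:topprime}), $W'$ is a top label unless $\max_bZ^\circ_b\le2$. Adding one independent $N(0,1/K)$ variable to all coordinates of $Z^\circ$ gives a standard Gaussian vector in $\mathbb R^K$. Hence, $\Prob(\max_bZ^\circ_b\le2)\le2\Phi(2)^K$.
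\end{proof}

\begin{theorem}\label{thm:dichotomy}
Every consistent table is diagonal or $\delta^2$-regular.
\end{theorem}

\begin{proof}
\emph{Step 1: Two top coalitions cannot be close without being equal.}
Suppose that $a,b$ are top labels and $d=|C_a\triangle C'_b|\in[1,\delta n]$. Let $m=\rho_{ab}=(1+o(1))n/K$. There are thresholds $t,t'$, determined by the other cells, such that $W=a$ if and only if $T_{ab}>t$, and $W'=b$ if and only if $T_{ab}>t'$.

The difference $t-t'$ equals one of the $k^2$ linear forms $S_c-S_a-S'_e+S'_b$ with $c\ne a$ and $e\ne b$. In each of them, every sample in $C_a\triangle C'_b$ has coefficient $\pm1$ or $\pm2$. So each form has density $O(d^{-1/2})$, and $|t-t'|\ge\sqrt d/k^3$ with probability $1-o(1)$. Also, $|t|\le3\sqrt{m\log K}$ with probability $1-o(1)$. Up to $4\sqrt{m\log K}$, the density of $T_{ab}$ is $\Omega(K^{-8}m^{-1/2})$.

Hence, $T_{ab}$ lies between $t$ and $t'$ with probability at least $\sqrt{d/n}/\tO(1)$. Let $E$ consist of the cells in row $a$ or column $b$, other than $(a,b)$. We have $\mu(E)\ge\sqrt{nd}/\tO(1)-2n_0$, whereas $\rho(E)=d$. As $\sqrt{nd}\ge\max(\sqrt n,d/\sqrt\delta)$, this contradicts (\ref{eq:cons}).

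\emph{Step 2: A common top coalition forces the table to be diagonal.}
Suppose that $\sigma$ and $\sigma'$ share a top coalition but are different partitions. Let $D$ be a largest coalition that belongs to only one of them, say to $\sigma$. If $D$ is a top coalition, let $\mathcal L$ consist of one common top coalition. Otherwise, let $\mathcal L$ consist of all top and middle coalitions larger than $D$; these are common to both partitions. Let $j=|\mathcal L|$, and let $C$ be a smallest member of $\mathcal L$. By Lemma~\ref{lem:profile}, the quantity $\sqrt{|C|}\,2^j/n$ is negligible.

Let $M$ and $M'$ be the maxima of $0$ and the sums of the coalitions outside $\mathcal L$, in $\sigma$ and $\sigma'$, respectively. All these coalitions have size at most $(1+\eps)|D|$. By Gaussian approximation, the sum of $D$ attains $M$ with probability at least $1/(3k)$. In this case, $M-M'$ is one of at most $k+1$ linear forms. They are nonzero because $D$ is not in $\sigma'$, and so they have bounded densities. Moreover, $M=O(\sqrt{|C|\log k})$ with probability $1-O(k^{-2})$. Thus, with probability $\Omega(1/k)$, we have both this bound and $|M-M'|\ge k^{-3}$.

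The sums of the coalitions in $\mathcal L$ are independent of $M$ and $M'$. So, with probability at least $2^{-j}|C|^{-1/2}/\tO(1)$, the sum of $C$ lies between $M$ and $M'$ while all other sums in $\mathcal L$ are negative. Then $C$ wins in exactly one of the two partitions. The corresponding cells of $\rho$ are empty, which contradicts (\ref{eq:cons}).

\emph{Step 3: The remaining case.}
We may now assume that $|C_a\triangle C'_b|>\delta n$ for all top labels $a,b$. The top block of $K\rho/n$ has margins $1-e^{-\Omega(K)}$. It is therefore within $e^{-\Omega(K)}$ of a doubly stochastic matrix $\Gamma$, and the entries of $\Gamma$ are at most $1-\delta$.

Apply (\ref{eq:oned}) to the top cells with at least $\sqrt n$ agents, and Hoeffding's inequality to all other cells. This couples the top sums, scaled by $\sqrt{K/n}$, with the Gaussians of Lemma~\ref{lem:contract}. With probability $1-e^{-\Omega(K)}$, the coupling error and all scaled tail sums are $e^{-\Omega(K)}$. Also with probability $1-e^{-\Omega(K)}$, in both Gaussian vectors the largest coordinate exceeds $0$ and the second largest coordinate by more than twice this error. Hence, $|KF_{ab}(\rho)-\hat\Gamma_{ab}|\le e^{-\Omega(K)}$.

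Consistency now gives $\|\hat\Gamma-\Gamma\|_F\le e^{-\Omega(K)}$, and Lemma~\ref{lem:contract} implies the first part of (\ref{eq:regular}) with $\theta=\delta^2$. The second part follows from (\ref{eq:cons}) and Lemma~\ref{lem:tail}, applied to both orders of the two partitions.
\end{proof}

\subsection{Regular Tables}

Let $\mx=\Theta(\sqrt{\log K})$ be the expected maximum of $K$ standard Gaussians, and define
\[
\lambda=\frac{K\mx^2}{(K-1)^2},\qquad \nu=(K-1)^2,\qquad \beta=\lambda\sqrt{\nu/2}=\Theta(\log K).
\]
For a standard Gaussian vector $Z\in\mathbb R^K$, symmetry gives
\begin{equation}\label{eq:condmean}
\Ex[Z_a\mid\argmax Z=c]=\sqrt{K\lambda}\;\Pi_{ac}.
\end{equation}

We need to know how $F$ reacts to small changes of a table. For a cell $y=(a,b)$, let $m_y=\min(s_a,s'_b)$ and $\Delta_yF(\tau)=F(\tau+e_y)-F(\tau)$. If $a,b\ne1$, the \emph{switch} at $y$ is the matrix $\Sigma_y=e_{ab}+e_{11}-e_{a1}-e_{1b}$. Adding it preserves the margins.

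\begin{lemma}\label{lem:regular}
The following statements hold whenever all tables involved are $\delta$-regular.
\begin{enumerate}
\item[(a)] For $c,d\in\{0,\dots,k\}$, we have $F_{cd}\ge(1-\tO(\delta))q_cq'_d$. If $c$ or $d$ is top, then $F_{cd}=(1+\tO(\delta))q_cq'_d$. The values of $F_{cd}$ for any two tables agree up to a factor $1+\tO(\delta)$.
\item[(b)] $\Delta_yF_x=\tO(F_x/m_y)$ and $\Delta_y\Delta_{y'}F_x=\tO(F_x/(m_ym_{y'}))$.
\item[(c)] The switch at $y=(a,b)$ changes $\mu_x$ by $\tO\big(\min(1,\mu_x/\sqrt{s_as'_b})\big)$. If $x$ and $y$ are top cells, the change is $\lambda(\Sigma_y)_x+\tO(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sample $X$ in cell $y$ contributes $Xv_y$ to $\zeta$, where $|v_y|^2=\tO(1/m_y)$. The covariance matrix of $\zeta$ is $I+\tO(\delta)$. So Lemma~\ref{lem:llt} applies to the density $g$ of $\zeta$ with error $\tO(\delta)$. The event $\{W=c,W'=d\}$ is a set of values of $\zeta$ that does not depend on the table. This gives the last statement of (a). It also lets us treat $\zeta$ as standard Gaussian when we estimate probabilities up to a factor $1+\tO(\delta)$.

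(a) In the Gaussian model, $\argmax Z^\circ$ is uniform and independent of $S$. Together with Lemma~\ref{lem:tail}, this proves the claim if $d$ is top. The case where $c$ is top is symmetric. Otherwise, define $E'_d$ for $S'$ in the same way as $E_c$. By (\ref{eq:topprime}), we have $W=c$ and $W'=d$ on the event
\[
E_c\cap E'_d\cap\{\max_{a\le K}Z_a\le0\}\cap\{\max_bZ^\circ_b+\bar Z\le-\eta\}.
\]
The last two events are conditionally independent given $\bar Z$, and their conditional probabilities decrease in $\bar Z$. So they are positively correlated, and $F_{cd}\ge(1-\tO(\delta))\Prob(E_c)\Prob(E'_d)2^{-K}\Phi(-\eta)^K$. Now use (\ref{eq:sandwich}).

(b) Adding a sample to cell $y$ replaces $g(z)$ by $\Ex g(z-Xv_y)$. Since $\Ex X=0$, the two differences are averages of second and fourth derivatives of $g$ in the directions $v_y$ and $v_{y'}$.

(c) The switch moves two samples $X_1,X_2$ from the cells $(a,1),(1,b)$ to the cells $(a,b),(1,1)$. Let $v=v_{ab}-v_{1b}$ and $v'=v_{ab}-v_{a1}$. These vectors shift only $S$ and only $S'$, respectively, and $|v||v'|=\tO(1/\sqrt{s_as'_b})$. Symmetrize over $X_1$ and $X_2$. The change of $g$ is then half the expected mixed second difference of $g$ with steps $(X_1-X_2)v$ and $(X_1-X_2)v'$. Here, $g$ is the density without the two samples. Since $\Ex(X_1-X_2)^2=2$, the change is
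\[
\partial_v\partial_{v'}\phi+\tO(\delta|v||v'|)\phi .
\]
This gives the bound $\tO(\mu_x/\sqrt{s_as'_b})$. For a top cell $x=(c,d)$, the event defining $F_x$ differs from $\{\argmax_{a\le K}Z_a=c,\ \argmax Z^\circ=d\}$ by a set of measure $O(\delta)$. If $y$ is a top cell as well, integration using (\ref{eq:condmean}) gives the change $\lambda(\Pi_{ac}-\Pi_{1c})(\Pi_{bd}-\Pi_{1d})+\tO(\delta)$, as claimed.

It remains to prove the bound $\tO(1)$. By the same symmetrization, the change of $F_x$ is at most the probability that exchanging $X_1$ and $X_2$ alters both winners. This requires that, for some labels $c,d$, both events
\[
\mathcal T_c=\{|S_c-\max_{e\ne c}S_e|=O(1)\}\quad\text{and}\quad\mathcal T'_d=\{|S'_d-\max_{e\ne d}S'_e|=O(1)\}
\]
occur, where the maxima include $e=0$. By symmetry, assume that $s_c\le s'_d$. In the Gaussian model, (\ref{eq:low}) gives $\Prob(\mathcal T_c)=\tO(\sqrt{s_c}/n)$. Given $S$, the difference in $\mathcal T'_d$ increases at rate $\Omega(\sqrt{s'_d})$ along one direction of $\zeta$. This is the coordinate $Z'_d$ if $d$ is a tail label, and the direction $\Pi e_d$ of $Z^\circ$ otherwise. Hence, $\Prob(\mathcal T_c\cap\mathcal T'_d)=\tO(1/n)$. Summing over $c$ and $d$ completes the proof.
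\end{proof}

\begin{theorem}\label{thm:second}
The consistent tables that are not diagonal contribute at most $e^{\beta^2+o(1)}\Ex Y_s\Ex Y_{s'}$ to $\Ex Y_sY_{s'}$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of these tables. By Theorem~\ref{thm:dichotomy}, each $\rho\in\mathcal R$ is $\delta^2$-regular. By (\ref{eq:cons}) and Lemma~\ref{lem:regular}(a), $\rho_{ab}=(1+\tO(\delta))s_as'_b/n$ if $a$ or $b$ is top. For all cells other than top cells, $\rho_{ab}\le\delta\sqrt{s_as'_b}$ and $\mu_{ab}\le\delta n$.

\emph{Step 1: Putting the agent back.}
For $x=(c,d)$, let $\tilde F_x=F_x(\rho-e_{c1}-e_{1d}+e_{11})$. If $c=1$ or $d=1$, this equals $F_x(\rho-e_x)$. Otherwise, the two tables differ by $\Sigma_x$. By Lemma~\ref{lem:regular}(c), each of the $\nu$ top cells with $c,d\ne1$ contributes $-\lambda+\eps$ to $\sum_x\rho_x\log(F_x(\rho-e_x)/\tilde F_x)$. Every other cell contributes $\tO(\delta)$.

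By Lemma~\ref{lem:regular}(b), we have $\tilde F_x/F_x(\rho)=1+\tO(1/m_x)$. Together with (\ref{eq:cons}), this gives
\[
\sum_x\rho_x\log\frac{\tilde F_x}{F_x(\rho)}=n\sum_x\big(\tilde F_x-F_x(\rho)\big)+\eps .
\]
Again by Lemma~\ref{lem:regular}(b),
\[
n\tilde F_{cd}=nF_{cd}(\rho-e_{c1})+nF_{cd}(\rho-e_{1d})-nF_{cd}(\rho-e_{11})+\eps .
\]
We sum over $c$ and $d$. Up to negligible terms from the winner $0$, the three sums on the right are $n\sum_cp_c(s)$, $n\sum_dp_d(s')$, and $n$. By Lemma~\ref{lem:expand}, we conclude that
\begin{equation}\label{eq:putback}
\Psi(\rho)=e^{-2\tr J-\lambda\nu+\eps}\Mult(\rho;F(\rho)).
\end{equation}

\emph{Step 2: Comparison with a fixed table.}
We may assume that $\mathcal R\neq\emptyset$. Fix $\rho^*\in\mathcal R$, and write $F^*=F(\rho^*)$ and $\mu^*=nF^*$. For $\rho\in\mathcal R$, let $\Theta=\rho-\rho^*$ and $t=\|\sqrt\rho-\sqrt{\rho^*}\|_F$, with entrywise roots. We pass from $\rho^*$ to $\rho$ by adding or subtracting $|\Theta_y|$ switches at each cell $y$ outside the first row and column. The estimates at the start of the proof show that all intermediate tables are nonnegative and $\delta$-regular.

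If $y=(a,b)$ is not a top cell, then $|\Theta_y|\le2t\sqrt\delta\,(s_as'_b)^{1/4}$. By the geometric mean of the two bounds in Lemma~\ref{lem:regular}(c), each such switch changes $\mu_x$ by $\tO(\sqrt{\mu^*_x}\,(s_as'_b)^{-1/4})$.

If $y$ is a top cell, then $|\Theta_y|=O(t\sqrt n)$. Each such switch changes $\mu_x$ by $\tO(\mu^*_x/n)$ if $x$ is not a top cell, and by $\lambda(\Sigma_y)_x+\tO(\delta)$ otherwise. The top block $\Theta_{\rm top}$ has margins $\tO(t\sqrt{\delta n})$. So $\sum_{y\text{ top}}\Theta_y\Sigma_y$ is within $\tO(t\sqrt{\delta n})$ of $\Pi\Theta_{\rm top}\Pi$. Altogether,
\begin{equation}\label{eq:lipschitz}
\mu_x(\rho)-\mu^*_x=\lambda(\Pi\Theta_{\rm top}\Pi)_x+\tO\big(t\sqrt{\delta\mu^*_x}\big),
\end{equation}
where the first term is $0$ outside the top cells. Since $\lambda=o(1)$, this gives $\|\sqrt{\mu(\rho)}-\sqrt{\mu^*}\|_F\le t/2$. Both tables are consistent, so $t=\tO(1)$.

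Let $\chi=\frac K{\sqrt n}\Pi(\rho-\mu^*)_{\rm top}\Pi$, and let $\chi^*$ be its value for $\rho=\rho^*$. These matrices lie in a space of dimension $\nu$ and have norm $\tO(1)$. Put $r_x=F_x(\rho)/F^*_x-1$. Then $\sum_x\mu^*_xr_x=O(n_0)$ and $\rho_x-\mu^*_x=\tO(1+\sqrt{\mu^*_x})$. Outside the top cells, $|r_x|\le\eps\min(1,(\mu_x^*)^{-1/2})$ by (\ref{eq:lipschitz}) and Lemma~\ref{lem:regular}(a). For the top cells, we expand the logarithm to second order and use (\ref{eq:lipschitz}). This yields
\begin{equation}\label{eq:ratio}
\log\frac{\Mult(\rho;F(\rho))}{\Mult(\rho;F^*)}=\lambda\langle\chi,\chi-\chi^*\rangle-\frac{\lambda^2}2|\chi-\chi^*|^2+\eps
=\frac{|\chi|^2}2-\frac{|(1-\lambda)\chi+\lambda\chi^*|^2}2+\eps .
\end{equation}

\emph{Step 3: Summation.}
Draw $n$ independent pairs of labels from $F^*$, and let $\mathcal M$ be the event that their table has margins $s,s'$. Condition on $\mathcal M$ and on values outside the top block that extend to a table in $\mathcal R$. The top block then has law proportional to $\prod_x(\mu^*_x)^{\rho_x}/\rho_x!$. By Stirling's formula, this is proportional to $e^{-|\chi|^2/2+\eps}$ in the range $|\chi|=\tO(1)$. Moreover, $\chi$ ranges over a translated lattice with cells of negligible diameter. Summing (\ref{eq:ratio}) and comparing with a Gaussian integral, we obtain
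\begin{equation}\label{eq:sum}
\sum_{\rho\in\mathcal R}\Mult(\rho;F(\rho))\le(1+\eps)(1-\lambda)^{-\nu}\,\Prob(\mathcal M).
\end{equation}

By Lemma~\ref{lem:regular}(a), we can write $F^*=(1-\theta)\,q\otimes q'+\theta F''$. Here, $\theta=\tO(\delta)$, and $F''$ is a distribution with marginals $q$ and $q'$. Condition on the pairs that are drawn from $F''$. Their label counts are binomial. For every constant $L$, except with probability $e^{-\log^Ln}$, these counts are $n\theta q_a+\eps\sqrt{s_a}$ and $n\theta q'_b+\eps\sqrt{s'_b}$. The other $(1+\eps)n$ pairs have independent coordinates. Applying (\ref{eq:stirling}) to each coordinate shows that
\[
\Prob(\mathcal M)\le(1+\eps)\Mult(s;q)\Mult(s';q').
\]
We combine this with (\ref{eq:EYs}), (\ref{eq:putback}), and (\ref{eq:sum}). The contribution of $\mathcal R$ is at most $(1+\eps)e^{-\lambda\nu}(1-\lambda)^{-\nu}\Ex Y_s\Ex Y_{s'}$. Finally, $e^{-\lambda\nu}(1-\lambda)^{-\nu}=e^{\beta^2+O(\nu\lambda^3)}$ and $\nu\lambda^3=o(1)$.
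\end{proof}

\section{A Case for Nash Stability}\label{sec:final}

The factor $e^{\beta^2}$ has a simple explanation. In a stable partition, agents tend to like the members of their own coalition, so $u_i(j)$ and $u_j(i)$ are slightly correlated. We measure this by
\[
Q=\frac{\sqrt2}n\sum_{i<j}u_i(j)u_j(i).
\]
The following central limit theorem is proved in the appendix.

\begin{lemma}\label{lem:clt}
Condition each vector $u_i$ on an event of probability at least $n^{-4}$ that depends only on $u_i$. Let $m_{ij}$ be the conditional mean of $u_i(j)$. Then $\sum_jm_{ij}^2=\tO(1)$ for every $i$. Moreover, the distribution function of $Q-\frac{\sqrt2}n\sum_{i<j}m_{ij}m_{ji}$ is uniformly within $n^{-\Omega(1)}$ of $\Phi$.
\end{lemma}

\begin{lemma}\label{lem:shift}
Given that a labeled partition with sizes in $\mathcal S$ is Nash-stable, the distribution function of $Q-\beta$ is uniformly within $\eps$ of $\Phi$. Given that two such partitions with a $\delta$-regular table are Nash-stable, the same holds for $Q-2\beta$.
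\end{lemma}

\begin{proof}
Consider two partitions. By Lemma~\ref{lem:regular}(a), Lemma~\ref{lem:clt} applies, and it remains to compute the mean. For fixed $i$, the value $m_{ij}$ depends only on the cell $y$ of $j$, so $m_{ij}=\tO(\rho_y^{-1/2})$. Thus, a pair of cells $x,y$ contributes $\tO(\sqrt{\rho_x\rho_y})$ to $\sum_{i<j}m_{ij}m_{ji}$. This is $\eps n$ unless both are top cells.

Let $i$ and $j$ lie in the top cells $(c,d)$ and $(a,b)$. By (\ref{eq:oned}), the top cell sums, scaled by $K/\sqrt n$, are within negligible total variation distance of a matrix of independent standard Gaussians. Up to negligible probability, the winners are the positions of its largest row sum and its largest column sum. The centered row sums, the centered column sums, and the orthogonal remainder of this matrix are independent. Hence, (\ref{eq:condmean}) gives
\[
m_{ij}=K\sqrt{\lambda/n}\,(\Pi_{ac}+\Pi_{bd})+\eps/\sqrt n .
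\]
The average of $(\Pi_{ac}+\Pi_{bd})^2$ over all top labels is $2(K-1)/K^2$. So the mean of $Q$ is $\sqrt2\lambda(K-1)+\eps=2\beta+\eps$. For one partition, the same computation with coalitions in place of cells gives $m_{ij}=K\sqrt{\lambda/n}\,\Pi_{ac}+\eps/\sqrt n$ and the mean $\beta+\eps$.
\end{proof}

We are ready to prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w(t)=e^{-\beta t+\beta^2/2}\one_{|t|\le\beta}$. Since $\beta=\Theta(\log K)$, the maxima and total variations of $w$ and $w^2$ are $e^{O(\beta^2)}\le\log n$. For a standard Gaussian $Z$,
\[
\Ex w(Z+\beta)=\Prob(|Z|\le\beta)=1-o(1),\qquad \Ex w(Z+2\beta)^2=e^{-\beta^2}\Prob(|Z|\le\beta).
\]
By Lemma~\ref{lem:shift}, $\Ex[Yw(Q)]=(1-o(1))\Ex Y$.

We split $\Ex[Y^2w(Q)^2]$ according to the table of the two partitions.
\begin{itemize}
\item Tables that are not consistent contribute at most $n^{-1}\log n\,(\Ex Y)^2$ by Lemma~\ref{lem:consistent}.
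\item Diagonal tables contribute at most $A\log n\,\Ex Y$, which is $o((\Ex Y)^2)$ by Theorem~\ref{thm:first}.
\item All other tables are regular by Theorem~\ref{thm:dichotomy}. By Theorem~\ref{thm:second} and Lemma~\ref{lem:shift}, they contribute at most $e^{\beta^2+o(1)}(e^{-\beta^2}+\eps)(\Ex Y)^2=(1+o(1))(\Ex Y)^2$.
\end{itemize}
By Chebyshev's inequality, $Yw(Q)/\Ex Y\to1$ in probability. Thus, with probability tending to $1$, the number of Nash-stable partitions with $k$ coalitions is at least
\[
\frac YA\ge\frac{\Ex Y}{2A\log n}\ge e^{k/8-o(k)}\ge n^{1/6}.
\]
The last step uses $1/(8\log2)>0.18$.
\end{proof}

\section{Conclusion}

We have shown that random additively separable hedonic games with unbiased uniform utilities admit Nash-stable partitions with high probability. In the large agent limit, stability against single agents therefore requires neither mutual utilities nor the consent of other agents. The stable partitions that we find combine a few very large coalitions with a cascade of ever smaller ones for the agents who dislike them.

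Several questions remain open. Our proof is nonconstructive, and we do not know whether a Nash-stable partition can be found in polynomial time with high probability. Our estimates take effect only for extremely large $n$, and we have not optimized the exponent $1/6$. It would also be interesting to treat skewed and discrete distributions, as well as distributions with negative mean. Finally, our result says nothing about group deviations, and it is natural to ask whether these games typically have a nonempty core.

\appendix
\section*{Appendix: Omitted Proofs}

We start with the local limit theorem, which follows from the classical saddle point method.

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $\mathsf M(w)=\Ex e^{wX}$. By symmetry, $\log\mathsf M(w)=w^2/2+O(|w|^4)$ near $0$. There is a constant $c>0$ such that
\[
|\mathsf M(a+ib)|\le\mathsf M(a)(1+cb^2)^{-1/2}\qquad\text{for real }a,b\text{ with }|a|\le1 .
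\]
For small $b$, this follows from a Taylor expansion. For large $b$, it follows from the bounded variation of the density. In between, it follows by compactness. Fourier inversion now gives $f_m=O(m^{-1/2})$ for $m\ge2$, and $f_1$ is bounded by assumption.

For $w=z+it$ with $t\in\mathbb R^r$, inversion after exponential tilting gives
\[
\partial^\alpha g(z)=(2\pi)^{-r}\int(-w)^\alpha e^{-w\cdot z}\prod_j\mathsf M(w\cdot v_j)\,dt .
\]
The same formula holds for $\phi$ with $e^{w\cdot w/2}$ in place of the product. Let $R=\log^{L+1}n$. For $|t|\le R$, the product equals $e^{w\cdot w/2}(1+\tO(\eta))$. Since $e^{-w\cdot z+w\cdot w/2}=e^{-|z|^2/2-|t|^2/2}$, this range contributes an error $\tO(\eta)\phi(z)$.

For $|t|>R$, we use $(t\cdot v_j)^2\le\eta|t|^2$ and $\sum_j(t\cdot v_j)^2\ge|t|^2/2$. Concavity of the logarithm and $\eta\le R^{-2}$ yield
\[
\prod_j\big(1+c(t\cdot v_j)^2\big)^{-1/2}\le(1+c\eta|t|^2)^{-1/(4\eta)}\le(1+c|t|^2/R^2)^{-R^2/4}.
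\]
Hence, this range contributes at most $O(R)^{r+4}e^{-\Omega(R^2)}\phi(z)=n^{-\omega(1)}\phi(z)$. The same bound holds for the Gaussian integral. This suffices because $\eta\ge1/(2m)$.
\end{proof}

Next, we prove the contraction estimate by a Hermite expansion.

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $\mathcal V=\one^\perp$ and $\Gamma_0=\Gamma-\frac1K\one\one^\top$. The function $f(Z)=\sqrt K\,\Pi e_{\argmax Z}$ depends only on $\Pi Z$ and commutes with permutations of the coordinates. It satisfies $\Ex f=0$, $\Ex|f|^2=K-1$, and $\Ex f(Z)f(Z')^\top=\hat\Gamma-\frac1K\one\one^\top$.

Its Hermite component of degree $d\ge1$ corresponds to a permutation-invariant tensor $t_d\in\mathcal V^{\otimes(d+1)}$. We normalize it so that $|t_d|^2=(K-1)w_d$ with $\sum_dw_d=1$. The cross-covariance of $\Pi Z$ and $\Pi Z'$ is $\Gamma_0$, so
\[
\big\langle\hat\Gamma-\tfrac1K\one\one^\top,\Gamma_0\big\rangle=\sum_{d\ge1}\big\langle t_d,\Gamma_0^{\otimes(d+1)}t_d\big\rangle .
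\]
Contracting $t_d$ with itself in all but one position gives an invariant operator on $\mathcal V$, which must be $w_dI$. Thus, applying $\Gamma_0$ or $\Gamma_0^\top$ in one position gives a tensor of norm $\sqrt{w_d}\|\Gamma_0\|_F$. Since $\|\Gamma_0\|\le1$, the Cauchy--Schwarz inequality bounds the $d$th summand by $w_d\|\Gamma_0\|_F^2$.

For $d=2$, we can be more precise. Every invariant tensor in $\mathcal V^{\otimes3}$ is a multiple of $\sum_a(\Pi e_a)^{\otimes3}$, whose squared norm is $(K-1)(K-2)/K$. The summand is therefore $w_2\frac K{K-2}\sum_{a,b}(\Gamma_0)_{ab}^3$. It follows that
\[
\langle\Gamma-\hat\Gamma,\Gamma_0\rangle\ge w_2\frac K{K-2}\sum_a\sum_b(\Gamma_0)_{ab}^2\Big(1-\frac1K-\Gamma_{ab}\Big).
\]
We claim that the inner sum is at least $\frac\delta2\sum_b(\Gamma_0)_{ab}^2$. This is clear if all entries of row $a$ are at most $1-2/K$. Otherwise, its largest entry is $1-t$ with $\delta\le t<2/K$. The inner sum equals $\sum_b\Gamma_{ab}(1-\Gamma_{ab})(\Gamma_{ab}-1/K)$, which is at least $(1-t)t(1-t-1/K)-t/K\ge t/2$. The claim follows because $\sum_b(\Gamma_0)_{ab}^2\le1$.

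Finally, let $f_*(Z)=\Pi\big((\Pi Z)_a^2\big)_a$. This function has pure Hermite degree $2$ and satisfies $\Ex|f_*|^2\le2K$. Moreover, $\Ex\langle f,f_*\rangle\ge\sqrt K(\mx^2-1)\ge\sqrt K$. Hence, $w_2\ge1/(2K)$. We obtain $\langle\Gamma-\hat\Gamma,\Gamma_0\rangle\ge\frac\delta{4K}\|\Gamma_0\|_F^2$, which implies the lemma.
\end{proof}

For the last proof, we use the following bound of \citet{Hae88}. Let $D_i$ be martingale differences with conditional variances $V_i$. Then the distribution function of $\sum_iD_i$ is uniformly within
\[
O\Big(\Big(\sum_i\Ex D_i^4+\Ex\Big(\sum_iV_i-1\Big)^2\Big)^{1/5}\Big)
\]
of $\Phi$.

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
The vectors $u_i$ remain independent after conditioning. For a unit vector $v$, Hoeffding's inequality bounds the conditional tails of $\sum_jv_ju_i(j)$ and $\sum_jv_j(u_i(j)^2-1)$ by $2n^4e^{-\Omega(t^2)}$. So their fourth moments are $\tO(1)$. Let $\Xi^{(i)}$ be the conditional covariance matrix of $u_i$. It follows that $\sum_jm_{ij}^2$, $\|\Xi^{(i)}\|$, and $\sum_j(\Xi^{(i)}_{jj}-1)^2$ are all $\tO(1)$.

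Write $U_{ij}=u_i(j)-m_{ij}$. Then
\[
Q-\frac{\sqrt2}n\sum_{i<j}m_{ij}m_{ji}=\frac{\sqrt2}n\sum_i\sum_{j\ne i}m_{ji}U_{ij}+\sum_iD_i,\qquad D_i=\frac{\sqrt2}n\sum_{j<i}U_{ij}U_{ji}.
\]
The first term on the right has variance $\tO(n^{-2})\sum_{i,j}m_{ji}^2=\tO(1/n)$. If we reveal $u_1,u_2,\dots$ in order, the $D_i$ are martingale differences with $\Ex D_i^4=\tO(n^{-2})$ and
\[
V_i=\frac2{n^2}\sum_{j,l<i}\Xi^{(i)}_{jl}U_{ji}U_{li}.
\]
For fixed $i$, the variables $U_{ji}$ are independent, centered, and bounded. So $V_i$ has standard deviation $O(n^{-2}\|\Xi^{(i)}\|_F)=\tO(n^{-3/2})$. Moreover,
\[
\sum_i\Ex V_i=\frac2{n^2}\sum_{j<i}\Xi^{(i)}_{jj}\Xi^{(j)}_{ii}=1+\tO(n^{-1/2}).
\]
Hence, $\Ex(\sum_iV_i-1)^2=\tO(1/n)$, and Haeusler's bound completes the proof.
\end{proof}

\end{document}
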